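\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bas}{\beta_{\rm as}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

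\begin{document}

\title[Absolute Invariants of Low Degree]{Associated Forms and Absolute Invariants\\ of Low Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Alper and Isaev, the absolute invariants of forms of degree $m\ge3$ on $\CC^n$ can all be obtained from invariants of the associated form, which is read off from the Milnor algebra. We prove that, for fixed $m$, invariants of degree $O(n)$ of the associated form already generate the whole field. This order is optimal. For invariants of the form itself we obtain the bound $O(n)$ if $m$ is even, which is again optimal, and $O(n^2)$ if $m$ is odd. In contrast, a non-constant absolute invariant defined at every non-degenerate form, or at every associated form, has degree at least $(m-1)^{n-1}$.
\end{abstract}

\subjclass[2020]{13A50, 14L24, 13H10, 32S25}
\keywords{Classical invariant theory, fields of invariants, degree bounds, Milnor algebras, associated forms.}
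\maketitle

\section{Introduction}\label{intro}

This paper is concerned with the size of a complete system of absolute invariants. Let $\mathcal I_n^m$ be the field of $\GL(n,\CC)$-invariant rational functions on the space of forms of degree $m\ge3$ in $n\ge2$ variables. If such a form $Q$ has non-zero discriminant, its Milnor algebra determines a form $\bQ$ of degree $n(m-2)$, called the {\it associated form}. Eastwood and Isaev \cite{EI} conjectured, and Alper and Isaev \cite{AI1} proved, that each element of $\mathcal I_n^m$ is an absolute invariant of $\bQ$. The purpose of the conjecture was to compute invariants of a homogeneous singularity from its Milnor algebra. A stronger version was established for binary forms in \cite{AI2}, and Fedorchuk and Isaev \cite{FI} showed that the invariants of $\bQ$ distinguish all homogeneous isolated hypersurface singularities. See \cite{I} for a survey.

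Apart from the small cases computed in \cite{EI}, these results do not say which invariants are needed, or how large their degrees must be. The same question arises for the invariants of $Q$ itself. The general bounds for generators of an algebra of invariants (see \cite{D}) are here at least exponential in $n$, and Derksen and Makam \cite{DM1}, \cite{DM2} showed that exponential growth does occur for tuples of cubic forms. Fields of invariants can behave much better than algebras; for finite groups see \cite{BD}, and for forms under the orthogonal group see \cite{Br}. We are not aware, however, of any earlier bound polynomial in $n$ for the field $\mathcal I_n^m$.

We show that invariants of $\bQ$ whose degree is {\it linear}\, in $n$ generate $\mathcal I_n^m$ (Theorem \ref{mainA}). A form in $n$ variables has no non-constant invariants of degree below $n$, so this determines the order of growth for every $m$. For even $m$ the same holds with $Q$ in place of $\bQ$. For odd $m$ we place the required degree between constant multiples of $n^{m/(m-1)}$ and $n^2$ (Theorem \ref{mainB}). Thus, when $m$ is odd, passing to the associated form lowers the order of growth. We do not close the gap for odd $m$, and we do not compute the constants, which depend on $m$.

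In Section \ref{sect1} we recall what we need about associated forms and state the results. In Section \ref{sect2} we reduce the upper bounds to a statement about covariants with values in $n\times n$ matrices, evaluated at sums of forms in disjoint groups of four or five variables. The principle that spanning covariants yield generators of the invariant field goes back to the classical typical representation of a form. For finite groups it is made quantitative in \cite{BD}.

The required covariants are constructed in Section \ref{sect3}. They are derivatives of families of invariants that are multiplicative on such sums. For the associated form, and for odd $m$, we build these families in a characteristic $p$ comparable to $n$, on the model of the Hasse invariant, and then lift them to characteristic zero. This use of the exponent $p-1$ is related to Glynn's work \cite{G} on the Alon--Tarsi conjecture. For even $m$ we use the familiar exterior algebra expression for Cayley's first hyperdeterminant and its relatives (cf.~\cite{BI}, \cite{AY}).

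Section \ref{sect4} contains the lower bounds, which are elementary, and a conjecture for odd $m$.

\section{The associated form and main results}\label{sect1}

\subsection{Preliminaries}
Put $V:=\CC^n$ and $e:=m-2$. Let $X_n^m\subset\Sym^mV^*$ be the set of {\it non-degenerate}\, forms, that is, of forms whose discriminant $\Delta$ is non-zero. It contains the Fermat form
$$
Q^F:=z_1^m+\dots+z_n^m.
$$
For $Q\in X_n^m$ let $J(Q)\subset\Sym^{m-1}V^*$ be the $n$-dimensional space of derivatives $\partial_vQ$, $v\in V$. The Milnor algebra $M(Q)$ is the quotient of $\CC[z_1,\dots,z_n]$ by the ideal generated by $J(Q)$. Its socle lies in degree $ne$ and is spanned by the Hessian of $Q$. The associated form is the form $\bQ\in\Sym^{ne}V$ on $V^*$ defined by
$$
\ell^{\,ne}=\bQ(\ell)\,{\rm Hess}(Q)\quad\hbox{in $M(Q)$},\qquad \ell\in V^*.
$$
The map $\Phi\colon Q\mapsto\bQ$ is a morphism on $X_n^m$ defined over $\mathbb Q$. We use the following facts.

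\begin{enumerate}
\item[(F1)] $\Phi(gQ)=(\det g)^2\,g\Phi(Q)$ for $g\in\GL(V)$ (\cite{AI1}, Proposition 2.1).
\item[(F2)] A form of degree $m-1$, viewed as a differential operator, annihilates $\bQ$ if and only if it lies in $J(Q)$ (\cite{AI1}, Corollary 3.3).
\item[(F3)] Non-degenerate forms with isomorphic Milnor algebras, or with linearly equivalent associated forms, are linearly equivalent (\cite{MY}; \cite{AI1}, Theorem 3.1).
\item[(F4)] For general $Q$ the form $\bQ$ is non-degenerate (\cite{AI1}, Proposition 4.3).
\item[(F5)] If $Q_1,\dots,Q_s$ involve disjoint sets of variables, then $\Phi(Q_1+\dots+Q_s)$ is a non-zero multiple of $\Phi(Q_1)\cdots\Phi(Q_s)$. In particular, $\Phi(Q^F)$ is a non-zero multiple of the $e$th power of the product of the coordinates.
\end{enumerate}
The last fact holds because the Milnor algebra of the sum is the tensor product of the Milnor algebras of the summands.

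We identify forms with symmetric tensors. We also use the {\it first fundamental theorem}: over an algebraically closed field of any characteristic, the $\SL(U)$-invariant linear functionals on a tensor product of copies of $U$ and $U^*$ are spanned by the complete contractions formed from pairings and determinants, and for $\GL(U)$ pairings suffice (see \cite{DP}, \S3).

\begin{lemma}\label{free}
For $n\ge4$ and general $Q$, the lines $\CC Q$ and $\CC\bQ$ have trivial stabilizers in $\PGL(V)$.
\end{lemma}

\noindent{\bf Proof:} For $\CC Q$ this is the theorem of Matsumura and Monsky \cite{MM}. By (F2), the stabilizer of $\CC\bQ$ preserves $J(Q)$. It therefore suffices to recall why $J(Q)$ determines $\CC Q$, a fact going back to \cite{CG}.

If $J(\widetilde Q)=J(Q)$, then $\partial_v\widetilde Q=\partial_{Av}Q$ for some $A\in\End(V)$, so that $Q(Av,v',\dots)=Q(v,Av',\dots)$. The same identity then holds for every polynomial in $A$. If $A$ had two distinct eigenvalues, $Q$ would be a sum of forms in disjoint variables and would have a non-scalar automorphism. If the nilpotent part of $A$ were non-zero, one of its powers $A_0\ne0$ would satisfy $A_0^2=0$, and every vector in the image of $A_0$ would be a critical point of $Q$. Hence $A$ is scalar.\qed

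\subsection{Degrees of invariants and the main theorems}
By an {\it invariant of degree $D$}\, we mean an $\SL(V)$-invariant homogeneous polynomial of degree $D$ in the coefficients of a form. An absolute invariant is a ratio of two invariants of equal degree. Its degree is their common degree when the ratio is in lowest terms.

Let $\beta(n,m)$ be the least $D\ge1$ such that the invariants of degree $D$ of $Q$ are not all zero and their ratios generate $\mathcal I_n^m$. Define $\bas(n,m)$ in the same way using the functions $Q\mapsto I(\bQ)$, where $I$ runs over the invariants of degree $D$ of forms of degree $ne$. Both numbers are finite, since $\mathcal I_n^m$ is finitely generated and one can pass to a common denominator. For $\bas$ this uses Theorem 4.1 of \cite{AI1}.

\begin{theorem}\label{mainA}
For every $m\ge3$ there is a constant $C=C(m)$ such that
$$
n\le\bas(n,m)\le Cn\qquad\hbox{for all $n\ge2$.}
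$$
\end{theorem}

\begin{theorem}\label{mainB}
For every $m\ge3$ there is a constant $C=C(m)$ such that, for all $n\ge2$,
$$
\begin{array}{rcll}
n&\le&\beta(n,m)\ \le\ Cn&\quad\hbox{if $m$ is even,}\\[1mm]
\frac1m\,n^{m/(m-1)}&\le&\beta(n,m)\ \le\ Cn^2&\quad\hbox{if $m$ is odd.}
\end{array}
$$
\end{theorem}

These are statements about general forms. The next proposition shows that they cannot be extended to all non-degenerate ones.

\begin{proposition}\label{chain}
The form $Q=z_1^{m-1}z_2+\dots+z_{n-1}^{m-1}z_n+z_n^m$ is non-degenerate. The degree of any invariant that does not vanish at $Q$, or at $\bQ$, is divisible by $(m-1)^{n-1}$.
\end{proposition}

In particular, the algebra of invariants of a single form needs generators of exponential degree. The results also separate the two conjectures stated in \cite{AI1}. Conjecture 2.3 there concerns the field $\mathcal I_n^m$, and it holds with generators of linear degree. Conjecture 2.4 asks for absolute invariants defined at every associated form, and non-constant ones have degree at least $(m-1)^{n-1}$.

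\subsection{Application to singularities}
The value of an absolute invariant at $\bQ$ depends only on the isomorphism class of $M(Q)$, and two non-degenerate forms define biholomorphic germs exactly when they are linearly equivalent (see \cite{AI1}, \S2.5 and \S3). By Rosenlicht's theorem, generators of $\mathcal I_n^m$ separate general orbits. Theorem \ref{mainA} therefore gives the following.

\begin{corollary}
There are a dense open set $\cU\subset X_n^m$ and finitely many absolute invariants of degree at most $C(m)\,n$, defined on $\Phi(\cU)$, whose values at $\bQ$ form a complete system of biholomorphic invariants of the singularities $\{Q=0\}$, $Q\in\cU$.
\end{corollary}

For fixed $m$, these degrees are logarithmic in the Milnor number $(m-1)^n$.

\section{Proof of the upper bounds}\label{sect2}

We treat three cases together, writing $R(Q)$ for the form whose invariants are used:
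$$
{\rm(A)}\ \ R(Q)=\bQ;\qquad {\rm(B)}\ \ R(Q)=Q,\ m\hbox{ even};\qquad {\rm(C)}\ \ R(Q)=Q,\ m\hbox{ odd}.
$$
A {\it covariant}\, will mean a homogeneous polynomial $\SL(V)$-equivariant map from the space of forms containing $R(Q)$ to $\End(V)^{\otimes r}$, for some $r\ge0$. If $r=1$, we call it a {\it matrix covariant}.

Let $n\ge12$. Fix a decomposition $V=V_1\oplus\dots\oplus V_s$ into coordinate subspaces of dimension 4 or 5. A form $Q_1+\dots+Q_s$ with $Q_i\in\Sym^mV_i^*$ is called {\it split}. The split forms constitute a linear space containing $Q^F$. We say that an integer $D\ge1$ is {\it admissible}\, if
\begin{enumerate}
\item[(i)] some invariant $I_0$ of degree $D$ does not vanish at $R(Q^F)$;
\item[(ii)] for a general split $Q$, the block-diagonal parts of the products
$$
A_1(R(Q))\,A_2(R(Q))\,A_3(R(Q)),
$$
where $A_1,A_2,A_3$ are matrix covariants of degree $D$, span $\bigoplus_i\End(V_i)$.
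\end{enumerate}

\begin{proposition}\label{reduction}
If $D$ is admissible, then the ratios of invariants of degree $m(3m+4)D$, evaluated at $R(Q)$, generate $\mathcal I_n^m$.
\end{proposition}

\begin{proposition}\label{existence}
There is a constant $C_1=C_1(m)$ such that for every $n\ge12$ an admissible $D$ exists with $D\le C_1n$ in cases {\rm(A)} and {\rm(B)}, and with $D\le C_1n^2$ in case {\rm(C)}.
\end{proposition}

\noindent{\bf Proof of the upper bounds in Theorems \ref{mainA} and \ref{mainB}:} For $n\ge12$ combine the two propositions. The remaining values of $n$ are covered by enlarging the constant.\qed
\medskip

The rest of this section is occupied by Proposition \ref{reduction}. Proposition \ref{existence} is proved in Section \ref{sect3}.

\subsection{A tensor that determines the Jacobian ideal}
Fix an admissible $D$ and an invariant $I_0$ as in (i). Let $X^0\subset X_n^m$ be the open set where $I_0(R(Q))\ne0$. A {\it tensor of level $j$}\, is a map
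$$
X^0\to\End(V)^{\otimes r},\qquad Q\mapsto A(R(Q))\big/I_0(R(Q))^j,
$$
where $A$ is a covariant of degree $jD$. For $r=1$ we speak of a {\it matrix of level $j$}. Such a map depends only on the line $\CC R(Q)$, so it is $\GL(V)$-equivariant. A tensor of level $j$ also has level $j+1$. Levels add under tensor products and are preserved by contractions.

Let $G(Q)$ be the differential of $\log I_0$ at $R(Q)$. It is a symmetric tensor of the type dual to that of $R(Q)$. It is fixed by the stabilizer of $R(Q)$ in $\GL(V)$, and it is non-zero by Euler's identity. Contract $R(Q)$ with $G(Q)$ so that $m-1$ indices of each remain free. The result is a tensor $\Theta$ of level 1. We regard $\Theta(Q)$ as an endomorphism of $\Sym^{m-1}V^*$. By construction and (F2),
\begin{equation}\label{incl}
\ker\Theta(Q)\supset J(Q)\ \hbox{ in case (A)},\qquad \im\Theta(Q)\subset J(Q)\ \hbox{ in cases (B), (C)}.
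\end{equation}
Let $X^1\subset X^0$ be the set where equality holds. It is open, since equality means that the rank of $\Theta(Q)$ is the largest one allowed by (\ref{incl}).

Let $\TT$ be the torus acting by a scalar on each $V_i$, and let $\chi_i$ be its weight on $V_i$.

\begin{lemma}\label{theta}
One has $Q^F\in X^1$. If $Q_0$ is a general split form, then $Q_0\in X^1$, the tensor $\Theta(Q_0)$ is fixed by $\TT$, and every element of $\bigoplus_i\End(V_i)$ is the value at $Q_0$ of a matrix of level $3$.
\end{lemma}

\noindent{\bf Proof:} In case (A), the diagonal torus of $\SL(V)$ fixes $R(Q^F)$, so $G(Q^F)$ is a non-zero multiple of $(z_1\cdots z_n)^e$. Hence $\Theta(Q^F)$ multiplies every monomial whose exponents are at most $e$ by a non-zero number. The other monomials of degree $m-1$ are the $z_a^{m-1}$, which span $J(Q^F)$. In cases (B) and (C), the symmetries of $Q^F$ force $G(Q^F)$ to be a non-zero multiple of the sum of the $m$th powers of the basis vectors, and then $\im\Theta(Q^F)=J(Q^F)$. So $Q^F\in X^1$, and a general split form $Q_0$ lies in $X^1$.

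The $m$-torsion subgroup $\TT[m]$ fixes $Q_0$. In cases (B) and (C) it follows that $G(Q_0)\in\bigoplus_i\Sym^mV_i$, so the contraction of $Q_0$ with $G(Q_0)$ in one index has weight zero. In case (A), the line $\CC R(Q_0)$ is fixed by $\TT$ because of (F5), and hence so is $\Theta(Q_0)$.

Finally, the value at $Q_0$ of a matrix of any level commutes with $\TT[m]$ and is therefore block-diagonal. The last assertion now follows from (ii).\qed

\subsection{Matrix covariants and the proof of Proposition \ref{reduction}}
We obtain the off-diagonal blocks by deforming a split form to first order.

\begin{lemma}\label{span}
For general $Q\in X_n^m$, the values at $Q$ of the matrices of level $3m+4$ span $\End(V)$.
\end{lemma}

\noindent{\bf Proof:} Let $Q_0=Q_1+\dots+Q_s$ be a general split form. Choose $0\ne\ell_i\in V_i^*$ and $q_i\in\Sym^{m-1}V_i^*\setminus J(Q_i)$, and set
$$
K:=\sum_{i\ne j}\ell_jq_i,\qquad Q_\eps:=Q_0+\eps K.
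$$
A prime will denote the derivative along $Q_\eps$ at $\eps=0$. The subscript $ij$, where $i\ne j$, will denote the component of weight $\chi_i-\chi_j$. Write $\Theta_0:=\Theta(Q_0)$ and $J:=J(Q_0)$, and use a dot for the action of the Lie algebra $\End(V)$ on tensors. We claim that
\begin{equation}\label{nongauge}
\Theta'_{ij}\ne Y\cdot\Theta_0\qquad\hbox{for every }Y\in\Hom(V_j,V_i).
\end{equation}

The derivative of the subspace $J(Q_\eps)$ is the map
$$
\lambda\colon J\to\Sym^{m-1}V^*/J,\qquad \partial_vQ_0\mapsto\partial_vK .
$$
Since $Q_\eps\in X^1$ for small $\eps$, this map is uniquely determined by $\Theta'$. In case (A) the relation is $\Theta_0\lambda(f)=-\Theta'f$, and in the other cases it is $\lambda(\Theta_0f)\equiv\Theta'f\bmod J$. These relations are linear, and they respect weights because $\Theta_0$ is fixed by $\TT$. They also hold for the pair consisting of $Y\cdot\Theta_0$ and the map $f\mapsto Y\cdot f$. So if (\ref{nongauge}) fails, then $\lambda_{ij}(f)\equiv Y\cdot f\bmod J$ for $f\in J$.

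For $v\in V_i$ we have
$$
\partial_vK=\sum_{l\ne i}\ell_l\,\partial_vq_i+\ell_i(v)\sum_{l\ne i}q_l .
$$
The terms of the first sum contribute the weights $\chi_i-\chi_l$ to $\lambda$, and those of the second contribute $(m-1)(\chi_i-\chi_l)$. Thus $\lambda_{ij}(\partial_vQ_i)=\ell_j\,\partial_vq_i$. The space $J$ has no non-zero vector of weight $-(m-2)\chi_i-\chi_j$. Failure of (\ref{nongauge}) would therefore give
$$
\ell_j(x)\,\partial_vq_i=-\partial_{Yx}\partial_vQ_i\qquad\hbox{for all }v\in V_i,\ x\in V_j.
$$
Taking $\ell_j(x)=1$, we get $q_i=-\partial_{Yx}Q_i\in J(Q_i)$. This contradiction proves (\ref{nongauge}).

Now let $E$ be a matrix of level 3 such that $E(Q_0)$ is the projection onto $V_i$. The tensor $\Xi:=E\cdot\Theta$ has level 4 and vanishes at $Q_0$. Since $E(Q_0)$ acts as the identity on tensors of weight $\chi_i-\chi_j$, (\ref{nongauge}) yields
$$
\Xi'_{ij}=E'_{ij}\cdot\Theta_0+\Theta'_{ij}\ne0.
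$$
Choose a non-zero entry of $\Xi'_{ij}$, with upper indices $a_1,\dots,a_{m-1}$ and lower indices $c_1,\dots,c_{m-1}$. The tensor is symmetric in each of these two sets. In view of its weight, we may order them so that $a_1$ belongs to the $i$th block, $c_1$ belongs to the $j$th block, and $a_l,c_l$ belong to a common block for each $l\ge2$.

For each $l\ge2$, contract the $l$th factor of $\Xi$ with a matrix of level 3 whose value at $Q_0$ is the matrix unit selecting the entry $(a_l,c_l)$. Such a matrix exists by Lemma \ref{theta}. We obtain a matrix of level $4+3(m-2)$ that vanishes at $Q_0$ and whose derivative has non-zero $(a_1,c_1)$ entry. Multiply it on both sides by suitable matrices of level 3. For any prescribed matrix unit $u\in\Hom(V_j,V_i)$, this produces a matrix of level $3m+4$ whose value at $Q_\eps$ is $\eps u+O(\eps^2)$.

The matrix units in the diagonal blocks are values at $Q_0$ of matrices of level 3. Altogether we have $n^2$ matrices of level $3m+4$ that are linearly independent at $Q_\eps$ for small $\eps\ne0$, and hence at a general form.\qed
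\medskip

\noindent{\bf Proof of Proposition \ref{reduction}:} By Lemma \ref{span}, there are matrices $E_1,\dots,E_{n^2}$ of level $3m+4$ that form a basis of $\End(V)$ at each point of a dense invariant open set $\cU\subset X^1$. Consider the functions
\begin{equation}\label{generators}
\tr(E_\alpha E_\beta),\qquad\tr(E_\alpha E_\beta E_\gamma),\qquad\tr\bigl((E_{\alpha_1}\otimes\dots\otimes E_{\alpha_{m-1}})\,\Theta\bigr).
\end{equation}
They all have level $m(3m+4)$, so they are ratios of the required kind.

Suppose that they take the same values at $Q,\widetilde Q\in\cU$. The trace form on $\End(V)$ is non-degenerate, so the first two families determine the structure constants of $\End(V)$ in the basis $E_\alpha$. Hence $E_\alpha(Q)\mapsto E_\alpha(\widetilde Q)$ is an automorphism of the algebra $\End(V)$, that is, conjugation by some $g\in\GL(V)$. The third family gives $\Theta(\widetilde Q)=g\Theta(Q)$. Passing to kernels or images, we find $J(\widetilde Q)=gJ(Q)$. By (F3), the forms $Q$ and $\widetilde Q$ are linearly equivalent.

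Thus the functions (\ref{generators}) separate the orbits in $\cU$. In characteristic zero, rational invariants that separate general orbits generate the field of rational invariants (see \cite{PV}, Lemma 2.1).\qed

\section{Multiplicative invariants}\label{sect3}

In this section we prove Proposition \ref{existence}. The construction involves two positive integers $k$ and $p_0$ that depend only on $m$. They will be chosen in Lemma \ref{small}, with $p_0>5kem$.

In case (B) put $\KK:=\CC$. In cases (A) and (C) let $p$ be the least prime satisfying
$$
p\equiv1\ ({\rm mod}\ e),\qquad p>\max(p_0,\,kne),
$$
and put $\KK:=\overline{\mathbb F}_p$ and $N:=(p-1)/e$. By the prime number theorem for arithmetic progressions, $p$ is at most a constant depending on $m$ times $n$.

\subsection{The construction}
Let $U=\KK^b$ with $1\le b\le n$. Let $P$ be a form on $U$, of degree $be$ in case (A) and of degree $m$ otherwise. Thus $U$ plays the role of $V^*$ in case (A), where we pass between $\End(V^*)$ and $\End(V)$ by transposition.

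In cases (A) and (C), let $t_1,\dots,t_k$ be vectors, each consisting of $b$ commuting indeterminates $t_{ja}$. Denote by $\int f$ the coefficient of $\prod_{j,a}t_{ja}^{\,p-1}$ in a polynomial $f$. The ideal generated by the $t_{ja}^{\,p}$ is stable under $\GL(U)$, and this monomial spans the top degree component of the quotient. Hence $\int$ is $\SL(U)$-invariant.

In case (B), let $t_1,\dots,t_{km}$ be vectors of anticommuting indeterminates. Denote by $\int f$ the coefficient of $\prod_a(t_{1a}\cdots t_{km,a})$ in an element $f$ of the exterior algebra. This functional is also $\SL(U)$-invariant.

For a matrix $\omega$ over $\KK$, set $y_r:=\sum_j\omega_{rj}t_j$. In case (B) the rows of $\omega$ are indexed by pairs $(r,l)$. With $h:=5ke$, define
\begin{align*}
{\rm(A)}\quad Z(P;\omega)&:=\int\prod_{j=1}^kP(t_j)^{N-1}\prod_{r=1}^dP(y_r),&d&:=k,\\
{\rm(B)}\quad Z(P;\omega)&:=\int\frac1{d!}\Bigl(\sum_{r=1}^hP(y_{r,1},\dots,y_{r,m})\Bigr)^d,&d&:=kb,\\
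{\rm(C)}\quad Z(P;\omega)&:=\int\prod_{j=1}^kH(t_j)^{N-m}\,\frac1{d!}\Bigl(\sum_{r=1}^hP(y_r)\Bigr)^d,&d&:=kbe,
\end{align*}
where $H$ is the Hessian of $P$. In each case the integrand has the degree of the monomial defining $\int$. In case (B) the summands commute because $m$ is even. In case (C) one has $d<p$.

Let $\eta$ be a matrix of the same size as $\omega$, and let $\xi\in\End(U)$. In the formula for $Z$, replace every $y_r$ by
$$
y_r+\tau\,\xi\Bigl(\sum_j\eta_{rj}t_j\Bigr)
$$
and differentiate at $\tau=0$. The result is linear in $\xi$, and we write it as $\tr(\xi\,\Lambda(P;\omega,\eta))$ with $\Lambda(P;\omega,\eta)\in\End(U)$. Taking $\xi=\Id$ gives
\begin{equation}\label{trace}
\tr\Lambda(P;\omega,\eta)=\partial_\eta Z(P;\omega),
\end{equation}
where the right-hand side is the derivative with respect to $\omega$ in the direction $\eta$. Let $\cS(P)\subset\End(U)$ be the span of all the matrices $\Lambda(P;\omega,\eta)$ and $Z(P;\omega)\Id$.

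\begin{lemma}\label{mult}
Let $U=\bigoplus U_i$ be a decomposition into coordinate subspaces, and let $P_i$ be a form on $U_i$ of the appropriate degree. Put $P=\prod P_i$ in case {\rm(A)} and $P=\sum P_i$ otherwise. Then
$$
Z(P;\omega)=\prod_iZ(P_i;\omega),\qquad
\Lambda(P;\omega,\eta)=\bigoplus_i\Lambda(P_i;\omega,\eta)\prod_{l\ne i}Z(P_l;\omega).
$$
\end{lemma}

\noindent{\bf Proof:} The functional $\int$ is multiplicative on products whose factors involve the coordinates of different $U_i$. In case (C) the Hessian of $P$ is the product of the Hessians of the $P_i$. In cases (B) and (C), expand the power by the formula $(\sum f_i)^d/d!=\sum\prod f_i^{d_i}/d_i!$. Only the term with $d_i=d\dim U_i/b$ has the correct degree in every block. This proves the first formula. The same argument computes $\tr(\xi\Lambda)$ for block-diagonal $\xi$.

If $\xi\in\Hom(U_j,U_i)$ with $i\ne j$, then the degree of each term of the differentiated integrand in the coordinates of $U_i$ differs from the required degree by $-1$ modulo $m$. Hence $\tr(\xi\Lambda)=0$.\qed

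\begin{lemma}\label{lift}
Let $b=n$. Put $D:=kN$ in case {\rm(A)}, $D:=kn$ in case {\rm(B)} and $D:=kn(N-2)$ in case {\rm(C)}. For fixed $\omega$ and $\eta$, the maps $Z$ and $\Lambda$ are equivariant and homogeneous of degree $D$ in $P$. In cases {\rm(A)} and {\rm(C)} they are $\KK$-linear combinations of reductions of invariants and matrix covariants of degree $D$ with coefficients in $\ZZ_{(p)}$.
\end{lemma}

\noindent{\bf Proof:} The first assertion follows from the definitions. In case (C), note that $k(N-m)n+kne=kn(N-2)$.

For the second assertion, write all powers as products and replace each occurrence of $P$ or $H$ by an independent form of the same degree. Then $\tr(\xi\Lambda)$ becomes an $\SL(U)$-invariant multilinear function of these forms and of $\xi$. Composing with the multiplication maps $(U^*)^{\otimes t}\to\Sym^tU^*$, we obtain an invariant linear functional on a tensor product of copies of $U$ and $U^*$. By the first fundamental theorem, it is a $\KK$-linear combination of complete contractions, and these are defined over $\ZZ$.

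All the forms involved have degree less than $p$. Each of them is therefore the image of its symmetric tensor, whose entries are $\ZZ_{(p)}$-multiples of its coefficients. Substituting the symmetric tensors of $P$ and $H$ into the same contractions in characteristic zero gives the required covariants. The argument for $Z$ is identical.\qed

\subsection{Forms in four and five variables}
Let $b\in\{4,5\}$. In case (A), multiply $R$ by a power of the discriminant to obtain a polynomial map $\widehat R$ with rational coefficients on forms of degree $m$ in $b$ variables. In the other cases put $\widehat R:=R$. For large $p_0$, the map $\widehat R$ is defined over $\KK$.

\begin{lemma}\label{small}
The integers $k$ and $p_0$ can be chosen, depending only on $m$, so that the following holds over $\KK$ for $b=4,5$.
\begin{enumerate}
\item[(a)] For general $Q$ one has $\cS(\widehat R(Q))=\End(U)$.
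\item[(b)] For general $Q$ the polynomial $\omega\mapsto Z(\widehat R(Q);\omega)$ is non-zero, and the line it spans is a non-constant function of $Q$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} We begin in characteristic zero. Let $\mathcal Y$ be the affine variety of lines spanned by non-degenerate forms of the same degree as $R(Q)$. All $\PGL(U)$-orbits in $\mathcal Y$ are closed (see \cite{GIT}, Proposition 4.2). For general $Q$, the line $\CC R(Q)$ lies in $\mathcal Y$ and has trivial stabilizer, by (F4) and Lemma \ref{free}. By reductivity, every equivariant map from its orbit to $\End(U)$ extends to an equivariant regular map on $\mathcal Y$. Such a map is a matrix covariant divided by a power of the discriminant.

Hence there are matrix covariants $A_1,\dots,A_{b^2}$ whose values at $\widehat R(Q)$ form a basis of $\End(U)$ for general $Q$. Next, two general forms $Q$ are inequivalent, since $\dim\Sym^m\CC^b>b^2$. By (F3) they give distinct closed orbits in $\mathcal Y$. So there are invariants $I_1,I_2$ of equal degree such that $I_1\circ\widehat R$ and $I_2\circ\widehat R$ are linearly independent.

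Multiplying by powers of the discriminant, we may give all the $A_\nu$ and $I_\nu$ any sufficiently divisible common degree. We take $k$ divisible enough for this degree to be $d$, for both values of $b$. Spaces of covariants have bases over $\mathbb Q$, so we may take the $A_\nu$ and $I_\nu$ with rational coefficients. Once $k$ is fixed, their stated properties persist modulo all sufficiently large primes.

It now suffices to find a polynomial function $B(P)$ over $\KK$, not vanishing at $\widehat R(Q^F)$, with the following property:
\begin{enumerate}
\item[$(*)$] each $BI_\nu$ is a linear combination of the functions $Z(\,\cdot\,;\omega)$, and each $BA_\nu$ is a linear combination of the maps $\Lambda(\,\cdot\,;\omega,\eta)$ and $Z(\,\cdot\,;\omega)\Id$.
\end{enumerate}
Indeed, (a) follows at once from $(*)$. If (b) failed, the functions $Q\mapsto Z(\widehat R(Q);\omega)$ would span a space of dimension at most one, whereas by $(*)$ this space contains two independent elements.

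In cases (B) and (C) we have $d\le h$. Rescale the rows of $\omega$ and $\eta$ that belong to the $r$th summand by an indeterminate, separately for each $r$, and extract a coefficient. This shows that the spans in $(*)$ contain the expressions in which the divided power is replaced by the product of the first $d$ summands. We work with these products.

In case (B), set each $y_{r,l}$ equal to one of the $t_j$. Up to sign, this yields every contraction of $d$ copies of $P$ with $km$ determinants. Taking $\eta$ with a single non-zero entry inserts $\xi$ into any chosen index of such a contraction. By the first fundamental theorem, $(*)$ holds with $B=1$.

In case (A) put $W:=P$ and $a:=1$. In case (C) put $W:=H$ and $a:=m$. Using a single vector $t$ of indeterminates, define a linear functional on forms of degree $abe$ by
$$
\Gamma(P)\colon f\mapsto\int W(t)^{N-a}f(t).
$$
We regard $\Gamma(P)$ as a symmetric tensor in $U^{\otimes abe}$. Expand $\prod_{r\le d}P(y_r)$ in the entries of $\omega$. After integration, the coefficient of $\prod\omega_{rj}^{L_{rj}}$ is the contraction of $d$ copies of $P$ with $k$ copies of $\Gamma(P)$ in which the $r$th copy of $P$ shares $L_{rj}$ indices with the $j$th copy of $\Gamma(P)$. This holds up to multinomial coefficients, which are non-zero in $\KK$. Every complete contraction of these tensors by pairings arises in this way. Likewise, the coefficients of $\tr(\xi\Lambda)$ give all such contractions with $\xi$ inserted into one index.

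Let $\Gamma_0$ be the functional extracting the coefficient of the $(ae)$th power of the product of the coordinates. It is a rational tensor that does not depend on $p$. For $P=\widehat R(Q^F)$ and large $p_0$, the form $W$ is a non-zero multiple of the $e$th power of the product of the coordinates. Since $eN=p-1$, the tensor $\Gamma(P)$ is then a non-zero multiple of $\Gamma_0$.

In characteristic zero, the product of the coordinates is semi-stable, and so are its powers, by the Hilbert--Mumford criterion. Hence, for sufficiently divisible $k$, there is an invariant $B_0$ of degree $k$ with rational coefficients such that $B_0(\Gamma_0)\ne0$. This completes the choice of $k$. For independent arguments $P$ and $\Gamma$, the polynomials
$$
B_0(\Gamma)\,I_\nu(P),\qquad B_0(\Gamma)\tr(\xi A_\nu(P))
$$
are invariant under $\SL(U)$. They are also invariant under scalars, because $k\cdot abe=d\cdot\deg P$. By the first fundamental theorem for $\GL(U)$, they are rational linear combinations of the contractions just described and of products of $\tr\xi$ with contractions not involving $\xi$.

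These are finitely many identities depending only on $m$. Choose $p_0$ so large that they can be reduced modulo every prime $p>p_0$, and that $B_0(\Gamma_0)$ remains non-zero. Then $B(P):=B_0(\Gamma(P))$ satisfies $(*)$.\qed

\subsection{Separation of blocks and the proof of Proposition \ref{existence}}
We return to $U=\KK^n=U_1\oplus\dots\oplus U_s$, with the blocks of Section \ref{sect2}. The next lemma separates all $s$ blocks with products of bounded length. This is why the degree does not acquire a further factor depending on $n$.

\begin{lemma}\label{blocks}
Let $Q_1,\dots,Q_s$ be general forms of degree $m$ over $\KK$ in the variables of the respective blocks. Put $P_i:=\widehat R(Q_i)$, and form $P$ as in Lemma {\rm\ref{mult}}. Then the products of three elements of $\cS(P)$ span $\bigoplus_i\End(U_i)$.
\end{lemma}

\noindent{\bf Proof:} Write $Z_i(\omega):=Z(P_i;\omega)$. These are non-zero homogeneous polynomials of degree at most $5kem<p_0$. By Lemma \ref{mult}, the elements of $\cS(P)$ are block-diagonal. A linear functional on $\End(U_i)$ that vanishes on the projection of $\cS(P)$ also vanishes on $\cS(P_i)$, because $\prod_{l\ne i}Z_l$ is a non-zero polynomial. By Lemma \ref{small}(a), $\cS(P)$ therefore projects onto each $\End(U_i)$. Since $\End(U_i)$ is a simple algebra, it suffices to find for each $i$ a non-zero element of $\cS(P)$ supported in the $i$th block.

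If the $Q_l$ with $l\ne i$ are fixed, there are only finitely many lines of polynomials of a given degree all of whose irreducible factors divide $\prod_{l\ne i}Z_l$. By Lemma \ref{small}(b), for general $Q_i$ the polynomial $Z_i$ has an irreducible factor $\pi$ dividing no other $Z_l$. This is a constructible condition on $(Q_1,\dots,Q_s)$, so it holds for all $i$ at a general tuple.

Let $\mu$ be the multiplicity of $\pi$ in $Z_i$. Both $\mu$ and $\deg\pi$ are non-zero in $\KK$. Choose $\eta$ with $\partial_\eta\pi\ne0$. Then $\pi^\mu$ does not divide $\partial_\eta Z_i$. By (\ref{trace}), the largest power $\pi^\nu$ dividing all entries of $\Lambda(P_i;\omega,\eta)$ has $\nu<\mu$.

By Lemma \ref{mult}, all other blocks of $\Lambda(P;\omega,\eta)$ are divisible by $Z_i$. Hence
$$
\omega\mapsto\pi(\omega)^{-\nu}\Lambda(P;\omega,\eta)
$$
is a polynomial map. Its values lie in $\cS(P)$ on a dense set, and so everywhere. At a general point of the hypersurface $\{\pi=0\}$ its $i$th block is non-zero and all its other blocks vanish.\qed
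\medskip

\noindent{\bf Proof of Proposition \ref{existence}:} Take $D$ as in Lemma \ref{lift}. It satisfies the required estimates, since $k$ depends only on $m$ and $N=O(n)$.

To check (i), choose $\omega$ so that $y_r=t_r$ for $r\le k$ and $y_r=0$ for $r>k$. In case (B), take instead $y_{r,l}=t_{(r-1)m+l}$ for $r\le k$, and zero otherwise. Let $b=1$, and let $P$ be the appropriate power of the coordinate. Then $Z(P;\omega)$ equals $1$ in cases (A) and (B), and it equals $(m(m-1))^{k(N-m)}/(e!)^k$ in case (C). By Lemma \ref{mult}, for $b=n$ the function $Z(\,\cdot\,;\omega)$ is non-zero at the $e$th power of the product of the coordinates in case (A), and at $Q^F$ otherwise. Lemma \ref{lift} and (F5) now give an invariant of degree $D$ over $\CC$ that does not vanish at $R(Q^F)$.

In case (B), condition (ii) follows directly from Lemma \ref{blocks}. In cases (A) and (C), Lemmas \ref{lift} and \ref{blocks} provide $\sum_i(\dim U_i)^2$ triple products of matrix covariants of degree $D$ over $\ZZ_{(p)}$ whose block-diagonal parts are linearly independent modulo $p$ at a form $P$ as in Lemma \ref{blocks}. The determinant expressing this independence is a polynomial over $\ZZ_{(p)}$ in the coefficients of $Q_1,\dots,Q_s$. It is non-zero modulo $p$, so it is non-zero at general complex $Q_1,\dots,Q_s$. For such forms, $P$ is a non-zero multiple of $R(Q_1+\dots+Q_s)$, by (F5) in case (A) and by definition in case (C). This proves (ii).\qed

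\section{Lower bounds and the case of odd degree}\label{sect4}

\subsection{The least degree of an invariant}
The following counting argument is standard (cf.~\cite{BI}, \S3).
\medskip

\noindent{\bf Proof of the lower bounds in Theorems \ref{mainA} and \ref{mainB}:} The invariants of degree $D\ge1$ of forms of degree $t$ are spanned by the contractions of $D$ copies of a symmetric tensor with $w=Dt/n$ determinants. In a non-zero contraction each determinant meets $n$ distinct copies. Hence $D\ge n$.

Let $t=m$ be odd. If two copies meet the same $m$ determinants, then interchanging them multiplies the contraction by $(-1)^m$, so it vanishes. Therefore $nw/m=D\le\binom wm$. It follows that $w\ge n^{1/(m-1)}$ and $D\ge n^{m/(m-1)}/m$.\qed

\subsection{Symmetries and the proof of Proposition \ref{chain}}
We apply the observation that the determinants of the symmetries of a form restrict the degrees of the invariants not vanishing at it. In \cite{BI} this is formalized by the stabilizer period.
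\medskip

\noindent{\bf Proof of Proposition \ref{chain}:} At a critical point of $Q$, the equations $z_i\,\partial Q/\partial z_i=0$ show successively that each monomial of $Q$ vanishes. Thus $z_n=0$. The equations $\partial Q/\partial z_i=0$ for $i=n,n-1,\dots,2$ then give $z_{n-1}=\dots=z_1=0$. So $Q$ is non-degenerate.

Let $\zeta$ be a root of unity of order $(m-1)^{n-1}$. The diagonal matrix $g$ with entries $\zeta^{(1-m)^{i-1}}$, $i=1,\dots,n$, fixes $Q$. The sum of these exponents is congruent to 1 modulo $m-1$, so $\det g$ also has order $(m-1)^{n-1}$.

If an invariant of degree $D$ does not vanish at $Q$, then $(\det g)^{Dm/n}=1$. If an invariant of degree $D$ does not vanish at $\bQ$, then (F1) gives $(\det g)^{2D+De}=1$. In either case $(\det g)^{Dm}=1$. Since $m$ and $m-1$ are coprime, $(m-1)^{n-1}$ divides $D$.\qed

\subsection{A conjecture}
The factor $n^2$ in case (C) arises because we use $O(n)$ copies of the Hessian, each of degree $n$. Proposition \ref{reduction} itself loses only a constant factor. In cases (A) and (B) the field is generated within a constant factor of the least possible degree of an invariant, and we expect the same for odd $m$.

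\begin{conjecture}
For every odd $m\ge3$ one has $\beta(n,m)=O\bigl(n^{m/(m-1)}\bigr)$ as $n\to\infty$.
\end{conjecture}

By Proposition \ref{reduction}, it would be enough to find an admissible degree of this order.

\end{document}
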